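\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{cite}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Peel}{\textsc{Peel}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Covering Points with a Small-Area Box by Peeling a List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given $n$ points in the plane, de Berg, Cabello, Cheong, Eppstein and
  Knauer find a minimum-area axis-parallel rectangle containing $k$ of
  them in $O(nk^2\log n+n\log^2 n)$ time. We give a short proof of this
  theorem, with running time $O(nk^2\log n)$. The algorithm deletes
  points from a linked list, and the proof is an induction with one use
  of the pigeonhole principle. The same procedure finds, in
  $O((n/\eps^2)\log^2 n)$ time, a rectangle of prescribed area that
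  contains at least $1-\eps$ times the largest possible number of
  points. This is faster than the second algorithm of de Berg et al.\
  and, answering a question of theirs, it is deterministic.

  \medskip
  \noindent\textbf{Keywords:} geometric optimization, $k$-enclosing
  rectangle, divide and conquer, deterministic approximation.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and call an axis-parallel
rectangle a \emph{box}. We revisit two problems that weigh the area of
a box against the number of points in it.
\begin{itemize}
\item For an integer $k$ with $1\le k\le n$, find a box of minimum area
  that contains at least $k$ points of $P$.
\item For a real number $\alpha>0$, find a box of area at most $\alpha$
  that contains as many points of $P$ as possible. We write $\kappa^*$
  for this number of points.
\end{itemize}

If perimeter is minimized instead of area, the optimal points lie among
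the $O(k)$ nearest neighbors of one of them, and this leads to fast
algorithms for small $k$~\cite{AIKS91,EE94}. A box of small area can be
very long and thin, so it has no such property. Segal and
Kedem~\cite{SK98} solved the first problem efficiently for $k$ close to
$n$, and Kaplan, Roy and Sharir~\cite{KRS17} solved it for all $k$ in
$O(n^{5/2}\log^2 n)$ time.

The first bound that is near-linear in $n$ for small $k$, namely
$O(nk^2\log n+n\log^2 n)$, is due to de Berg et al.~\cite{BCCEK19}.
They split $P$ recursively by horizontal lines. At each line they assign
to every point a set of $O(k)$ others, drawn from four $3$-sided ranges
and computed by plane sweeps with a balanced search tree. An exchange
argument, which uses general position, shows that these sets suffice.
For the second problem they give a randomized $(1-\eps)$-approximation
that takes $O((n/\eps^4)\log^3 n\log(1/\eps))$ time. It combines their
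first algorithm with a separate $4$-approximation and with relative
approximations~\cite{HS11} obtained by sampling. They ask whether it can
be derandomized.

Chan and Har-Peled~\cite[Section~2.2]{CH19} keep the recursion, fold the
plane along the splitting line, and apply the shallow cutting lemma for
$3$-sided ranges of J{\o}rgensen and Larsen~\cite{JL11}. This reduces the
first problem to $O(\frac nk\log\frac nk)$ instances with $O(k)$ points
each. Solving the instances by brute force is the shortest earlier route
that we know to the bound of de Berg et al. With a more elaborate solver,
Chan and Har-Peled obtain the better bound
$O(nk\log\frac nk\log k)$. We do not match that bound; our aim is a
simple proof.

\paragraph*{Our results.}
Both results come from one procedure. It keeps the points in a list
sorted by $x$-coordinate and deletes them one at a time, always taking
the point farthest from the splitting line.
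\begin{enumerate}[(a)]
\item We solve the first problem in $O(nk^2\log n)$ time, which implies
  Theorem~5 and Corollary~6 of~\cite{BCCEK19}. Just before deleting a
  point, we look at its $2k$ predecessors and $2k$ successors in the
  list. If a set of $k$ points is spread more widely than this, then by
  the pigeonhole principle an equally good set lies on one side of the
  line, where the recursion takes care of it. Thus no subsets have to be
  constructed: range searching, shallow cuttings and general position all
  disappear. The proof, in Section~\ref{sec:area}, uses no outside result
  other than sorting.

\item We give a deterministic $(1-\eps)$-approximation for the second
  problem that takes $O((n/\eps^2)\log^2 n)$ time, which implies
  Theorem~11 of~\cite{BCCEK19}. Just before deleting a point, we try
  $O(1/\eps)$ evenly spaced list entries as the left and right sides of
  the box. We need no sampling, no initial estimate of $\kappa^*$, and no
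  call to the exact algorithm. This is done in Section~\ref{sec:points}.
\end{enumerate}

Several ingredients are borrowed. The recursion, the choice of the
solution point farthest from the line, and the scan over $k$ consecutive
points all appear in~\cite{BCCEK19}, where the recursion is traced to
Aronov, Ezra and Sharir~\cite{AES10}. The threshold of about $2k$ points
appears in the folding argument of~\cite{CH19}. The outline is that of
the closest-pair algorithm of Bentley and Shamos~\cite{BS76}. Finding
neighbors offline by deletions from a sorted list is folklore, as is
rounding to quantiles, and an argument close to our case $k=2$ is known
from programming contests (Codeforces problem 1635F). Our contribution is
to see that the list, in this deletion order, can replace the geometric
machinery in both problems.

\paragraph*{Notation and conventions.}
Boxes are closed and may have width or height zero. A point $p$ has
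coordinates $p_x$ and $p_y$. For a nonempty bounded set $X$, we write
$w(X)$ and $h(X)$ for the width and the height of its bounding box. We
work in the real RAM model. Points may share a coordinate: we sort $P$
once by $x$ and once by $y$, breaking ties arbitrarily, and refer to the
results as the \emph{$x$-order} and the \emph{$y$-order}.

\section{Minimizing the area of a box with $k$ points}
\label{sec:area}

For a nonempty set $Q\subseteq P$, the procedure $\Peel(Q)$ works as
follows. What it means to \emph{visit} a point depends on the problem and
is specified later; a visit does not change the list.
\begin{enumerate}
\item If $|Q|=1$, return. Otherwise cut the $y$-order of $Q$ in the
  middle, into a lower \emph{half} $Q^-$ and an upper \emph{half} $Q^+$.
  Let $\ell$ be the horizontal line through a lowest point of $Q^+$.
\item Put $Q$ into a doubly linked list $L$, in $x$-order.
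\item While $L$ is not empty, take an entry $p$ of $L$ that is farthest
  from $\ell$, visit $p$, and delete $p$ from $L$.
\item Call $\Peel(Q^-)$ and $\Peel(Q^+)$.
\end{enumerate}

Each call receives $Q$ in both sorted orders and passes them on to its
halves in linear time. The order of deletion is obtained by merging
$Q^+$, read from the top, with $Q^-$, read from the bottom, and each point
keeps a pointer to its node in $L$. The recursion has $O(\log n)$ levels,
and the sets on one level are disjoint. Hence $\Peel(P)$ makes
$O(n\log n)$ visits and spends $O(n\log n)$ time outside them.

\begin{lemma}
  \label{lem:peel}
  Consider the visit to a point $p$ in step~3 of $\Peel(Q)$, and let $d$
  be the distance from $p$ to $\ell$.
  \begin{enumerate}[(i)]
  \item Every nonempty set of entries of $L$ from the same half has
    height at most $d$.
  \item If $S\subseteq Q$ meets both halves and $p$ is the first point of
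    $S$ to be visited, then $S\subseteq L$, the point $p$ is a highest or
    a lowest point of $S$, and $d\le h(S)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $\ell$ as the $x$-axis. By the choice of $p$, the entries from
  $Q^+$ have $y$-coordinates in $[0,d]$, and those from $Q^-$ have
  $y$-coordinates in $[-d,0]$. This gives~(i). In~(ii), no point of $S$
  has been deleted yet, so $S\subseteq L$, and $p_y=\pm d$ is extreme in
  $S$. Finally, $S$ has a point with $y\ge0$ and a point with $y\le0$,
  and one of them is at vertical distance at least $d$ from $p$.
\end{proof}

Now fix $k\ge2$. To visit $p$, let the \emph{window} $W$ consist of $p$,
the $2k$ entries before it and the $2k$ entries after it, or fewer if the
list ends. For each $q\in W$, do the following.
\begin{quote}
  Let $I$ be the closed interval between $p_y$ and $q_y$. Let
  $u_1,\dots,u_m$ be the entries of $W$ with $y$-coordinate in $I$, in
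  list order. For $1\le i\le m-k+1$, generate the \emph{candidate} box
  $[(u_i)_x,(u_{i+k-1})_x]\times I$.
\end{quote}
A visit takes $O(k^2)$ time, and every candidate contains at least $k$
points of $P$.

\begin{lemma}
  \label{lem:candidates}
  For every set $S\subseteq Q$ of $k$ points, $\Peel(Q)$ or one of its
  recursive calls generates a candidate $R$ with $w(R)\le w(S)$ and
  $h(R)\le h(S)$.
\end{lemma}
\begin{proof}
  We use induction on $|Q|$; for $|Q|=1$ there is no such $S$. If $S$ lies
  in one half, we apply the induction hypothesis to that half. Otherwise,
  consider the visit to the point $p$ of Lemma~\ref{lem:peel}(ii). Let $T$
  be the stretch of $L$ from the first to the last point of $S$,
  inclusive. Then $w(T)=w(S)$.

  If $|T|\ge 2k-1$, then some $k$ entries of $T$ come from the same half.
  They form a set $S'$ with $w(S')\le w(S)$ and, by Lemma~\ref{lem:peel},
  with $h(S')\le d\le h(S)$. We apply the induction hypothesis to $S'$ and
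  that half.

  If $|T|\le 2k-2$, then $T\subseteq W$, because $p\in T$. As $p$ is a
  highest or a lowest point of $S$, there is a $q\in S$ for which $I$ is
  exactly the $y$-range of $S$. For this $q$, the sequence
  $u_1,\dots,u_m$ includes all $k$ points of $S$. If $u_i$ is the first of
  them, then $u_{i+k-1}$ exists and comes no later than the last of them.
  The corresponding candidate has width at most $w(S)$ and height $h(S)$.
\end{proof}

\begin{theorem}
  \label{thm:area}
  For a set $P$ of $n$ points in the plane and $1\le k\le n$, a
  minimum-area box containing at least $k$ points of $P$ can be computed
  in $O(nk^2\log n)$ time.
\end{theorem}
\begin{proof}
  The case $k=1$ is trivial. For $k\ge2$, run $\Peel(P)$ and keep the
  candidate of smallest area. It contains at least $k$ points, and it is
  optimal by Lemma~\ref{lem:candidates}, applied to $k$ points of an
  optimal box. There are $O(n\log n)$ visits, each taking $O(k^2)$ time.
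\end{proof}

Theorem~5 of~\cite{BCCEK19} is stated in two phases: after
$O(nk\log n+n\log^2 n)$ preprocessing time, the problem is solved for any
given $k'\le k$ in $O(nk^2\log n)$ time. Theorem~\ref{thm:area}, applied
to $k'$, achieves this with no preprocessing.

\section{Maximizing the number of points in a box of given area}
\label{sec:points}

Fix $\alpha>0$ and $0<\eps<1$. We use two standard data structures.
First, $P$ can be preprocessed deterministically in $O(n\log n)$ time so
that $|P\cap R|$ can be computed in $O(\log n)$ time for any query box
$R$~\cite{Wil85,Cha88}. Second, we store $L$ in a balanced search tree
with subtree sizes~\cite[Section~14.1]{CLRS09}. Inserting or deleting an
entry, searching by $x$-coordinate, finding the position of an entry, and
finding the entry at a given position then take $O(\log n)$ time each.

We run $\Peel(P)$ again, but now a point $p$ at distance $d$ from $\ell$
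is visited as follows.
\begin{enumerate}
\item Let the window $W$ consist of the entries $q$ of $L$ with
  $|q_x-p_x|\cdot d\le\alpha$. This is a contiguous stretch of $L$
  containing $p$; we only compute the positions of its two ends.
\item Let $s=\lceil\eps|W|/8\rceil$. \emph{Mark} the entries of $W$ whose
  position differs from that of $p$ by a multiple of $s$. In particular,
  $p$ is marked.
\item For all marked entries $a,b$ with $a_x\le b_x$, including $a=b$,
  let $t$ be the largest number in $[0,h(P)]$ with
  $(b_x-a_x)\,t\le\alpha$. Count the points of $P$ in each of the two
  candidates
  \[
    [a_x,b_x]\times[p_y-t,p_y]
    \qquad\text{and}\qquad
    [a_x,b_x]\times[p_y,p_y+t].
  \]
\end{enumerate}
Every candidate has area at most $\alpha$. At most
$\lceil|W|/s\rceil\le\lceil8/\eps\rceil$ entries are marked, so a visit
takes $O((1/\eps^2)\log n)$ time.

\begin{lemma}
  \label{lem:window}
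  In every visit, $|W|\le4\kappa^*$.
\end{lemma}
\begin{proof}
  Split $W$ into four parts, according to the half that an entry $q$
  comes from and to whether $q_x\le p_x$. Let $X$ be a nonempty part, and
  let $q\in X$ maximize $|q_x-p_x|$. Then $w(X)\le|q_x-p_x|$, and
  $h(X)\le d$ by Lemma~\ref{lem:peel}(i). So the bounding box of $X$ has
  area at most $\alpha$, and $|X|\le\kappa^*$.
\end{proof}

\begin{theorem}
  \label{thm:points}
  For a set $P$ of $n$ points in the plane, $\alpha>0$ and $0<\eps<1$, a
  box of area $\alpha$ containing at least $(1-\eps)\kappa^*$ points of
  $P$ can be computed deterministically in $O((n/\eps^2)\log^2 n)$ time.
\end{theorem}
\begin{proof}
  We add one point of $P$, viewed as a box, to the candidates. We return
  the candidate with the most points, enlarged to area exactly $\alpha$.
  The $O(n\log n)$ visits take $O((n/\eps^2)\log^2 n)$ time in total, and
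  building and updating the data structures takes $O(n\log^2 n)$ time.

  If $\kappa^*=1$, the result is optimal. Otherwise let $S$ be the set of
  $\kappa^*$ points in an optimal box, so that $w(S)h(S)\le\alpha$. Follow
  the recursion down to the call in which $S\subseteq Q$ meets both
  halves, and consider the visit to the point $p$ of
  Lemma~\ref{lem:peel}(ii). Every $q\in S$ is in $L$ and satisfies
  $|q_x-p_x|\cdot d\le w(S)h(S)\le\alpha$. Hence $W$ contains $S$, and
  with it the stretch $T$ of $L$ from the first to the last point of $S$.

  Let $a$ and $b$ be the first and the last marked entry of $T$; they
  exist because $p\in T$. At most $s-1$ entries of $T$ precede $a$, and at
  most $s-1$ follow $b$. By Lemma~\ref{lem:window}, the number of points
  of $S$ with $x$-coordinate outside $[a_x,b_x]$ is therefore at most
  \[
    2(s-1) ~<~ \eps|W|/4 ~\le~ \eps\kappa^*.
  \]
  Since $(b_x-a_x)h(S)\le w(S)h(S)\le\alpha$ and $h(S)\le h(P)$, we have
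  $t\ge h(S)$. As $p$ is a highest or a lowest point of $S$, one of the two
  candidates for $a$ and $b$ spans the whole $y$-range of $S$. It contains
  at least $(1-\eps)\kappa^*$ points.
\end{proof}

\section{Conclusions}

Lemma~\ref{lem:candidates} does not mention area, and the candidates do
not depend on the objective. The same algorithm therefore minimizes any
function of the width and the height that is nondecreasing in both and can
be evaluated in constant time, such as the perimeter or the diameter.

We end with two questions.
\begin{itemize}
\item Windows of nearby points overlap heavily, yet we process each one
  from scratch. Can this overlap be used to approach the bound of Chan
  and Har-Peled~\cite{CH19} with an equally short proof?
\item Can the running time in Theorem~\ref{thm:points} be lowered to
  $O(n\log n)$ for fixed $\eps$ by an algorithm that is just as simple?
\end{itemize}

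\end{document}
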